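\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathsf T}

\title{Short proofs of two extremal theorems on arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we give short proofs of two theorems of Liu and Xu that
settle conjectures of Bandekar et al. The first says that no Eulerian
orientation of a plane multigraph has fewer arborescences than an
alternating one. We prove it by injecting the arborescences of the
alternating orientation into the sandpile group of the other, using only
the matrix-tree theorem and a walk around a plane tree. The second says
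that a tournament of odd order with the most arborescences is regular.
We prove it by a purely local argument.

\medskip\noindent\textbf{Key words.} Arborescence, Eulerian orientation,
plane graph, sandpile group, tournament.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
An arborescence of a digraph is a spanning tree whose arcs all point
towards one vertex, its root. By Tutte's matrix-tree
theorem~\cite{tutte}, the arborescences with a given root are counted by
the determinant of a reduced Laplacian. This determinant is also the
order of the cokernel of that matrix, known as the sandpile group. One
can therefore bound the count from below by exhibiting distinct elements
of the group.

Write $a_r(D)$ for the number of arborescences of $D$ with root $r$, and
put $\tau(D)=\sum_r a_r(D)$. Bandekar et al.~\cite{bandekar} asked which
orientations of a given graph make these numbers extremal; see
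Gilman~\cite{gilman} for further bounds. Their Conjectures~5.1 and~5.4
were proved by Liu and Xu~\cite[Theorems~1.1 and~1.2]{liuxu}. We give a
proof of the first by a different method, and shorten the proof of the
second. The results of~\cite{liuxu} on complete bipartite graphs are not
treated here.

\subsection{Alternating orientations of plane graphs}
Call an orientation of a plane graph \emph{alternating} if heads and
tails of arcs take turns around each vertex. Loops, parallel edges and
cut vertices are permitted.

\begin{theorem}[Liu--Xu]\label{thm:planar}
If $D_0$ is an alternating orientation and $D$ is any Eulerian
orientation of the same finite plane multigraph $G$, then
$a_r(D_0)\le a_r(D)$ for all vertices $r$.
\end{theorem}

Liu and Xu expand $2^{|V(G)|-1}a_r(D)$ as a sum of squared Pfaffians of
forest contractions. They show that contraction preserves alternation,
evaluate the alternating terms by a theorem of Murasugi and
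Stoimenow~\cite{ms}, and compare the two sums by parity.

Our proof needs none of these steps. We walk around an arborescence of
$D_0$, and each face of one colour drops a chip where we first enter it.
Different arborescences give different chip configurations. On any vertex
set, two of these configurations differ by less than half the size of the
cut. This keeps them distinct in the sandpile group of every Eulerian
orientation.

The closest earlier work is that of K\'alm\'an, Lee and
T\'othm\'er\'esz~\cite{klt}. They show that hypertrees, in the sense of
Postnikov~\cite{postnikov} and K\'alm\'an~\cite{kalman}, represent each
element of the sandpile group of $D_0$ itself exactly once. Our
configurations are such hypertrees with the root coordinate omitted, and
Lemmas~\ref{lem:cosets} and~\ref{lem:cut} follow their proof that
hypertrees are inequivalent. The new observation is that this argument
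sees the digraph only through its cut sizes, so it applies to $D$ as well
as to $D_0$. The number of hypertrees is obtained in~\cite{klt} from the
theory of Jaeger trees~\cite{kt}; we replace that theory by the direct
argument of Lemma~\ref{lem:injective}. The walk around a tree, and the
idea of dropping chips along it, come from Bernardi~\cite{bernardi} and
Baker and Wang~\cite{bakerwang}. Comparing two walks at the point where
they separate is a standard device in that literature.

\subsection{Regularity of maximizing tournaments}
A tournament is \emph{regular} if all its outdegrees are equal. We prove
the second theorem of Liu and Xu in a slightly stronger, local form.

\begin{theorem}\label{thm:regular}
In a nonregular tournament of odd order, one can increase $\tau$ by
reversing a directed path of length one or two. Hence the tournaments of
a given odd order that maximize $\tau$ are all regular.
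\end{theorem}

Here the method of arc reversals, the estimate in Lemma~\ref{lem:arc} and
the final two-arc step are due to Liu and Xu, and we reprove what we use.
Their argument also needs a lower bound on the minimum outdegree. They
derive it from Hadamard's inequality, the arborescence count of the swirl
tournament and numerical estimates, and they treat order three
separately. Lemma~\ref{lem:local} replaces all of this by one more use of
the reversal estimate.

Section~\ref{sec:prelim} fixes notation and recalls some linear algebra.
Theorem~\ref{thm:planar} is proved in Section~\ref{sec:alternating} and
Theorem~\ref{thm:regular} in Section~\ref{sec:tournaments}; these two
sections are independent. Section~\ref{sec:conclusion} records an
extension of Theorem~\ref{thm:planar}.

\section{Preliminaries}\label{sec:prelim}
Let $D$ be a finite digraph with vertex set $V$, let $r\in V$, and put
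$V_r=V\setminus\{r\}$. For $U\subseteq V$, let $d_D^+(U)$ count the arcs
with tail in $U$ and head outside $U$. For a vector $y$ indexed by
vertices, put $y(U)=\sum_{u\in U}y(u)$. A digraph is \emph{Eulerian} if
indegree equals outdegree at each vertex. In that case $d_D^+(U)$ is half
the number of edges between $U$ and its complement.

\subsection{The matrix-tree theorem}
The Laplacian $L_D$ is defined by
\[
 (L_Dx)(u)=\sum_{u\to v}\bigl(x(u)-x(v)\bigr),
\]
with one term for each arc whose tail is $u$. Deleting row and column $r$
gives $L_D^r$. The empty matrix has determinant $1$.

\begin{lemma}[Matrix-tree theorem, \cite{tutte}]\label{lem:matrix-tree}
We have $a_r(D)=\det L_D^r$.
\end{lemma}

A nonsingular integer matrix $N$ of order $k$ has
$|\ZZ^k/N\ZZ^k|=|\det N|$. So if $a_r(D)>0$, the \emph{sandpile group}
$\ZZ^{V_r}/L_D^r\ZZ^{V_r}$ has exactly $a_r(D)$ elements.

\subsection{Two determinant facts}
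This subsection is needed only for tournaments. Let $|V|=n$ and let $J$
be the all-ones matrix. The rows of $L_D$ sum to zero, so all cofactors
in row $i$ equal $a_i(D)$. Adding $J$ to a matrix increases its
determinant by the sum of its cofactors. Thus, as in~\cite{bandekar},
\begin{equation}\label{eq:shift}
 \det(2L_D+J)=n2^{n-1}\tau(D).
\end{equation}

The next lemma is a form of~\cite[Lemma~2.7]{liuxu}.

\begin{lemma}\label{lem:inverse}
Let $C=\Delta+S$, with $\Delta$ positive diagonal and $S$ real
skew-symmetric. Put $\langle a,b\rangle=a^\T\Delta^{-1}b$ and
$\|a\|^2=\langle a,a\rangle$. Then $\det C>0$, and all real vectors $a,b$
satisfy
\[
 \bigl|2a^\T C^{-1}b-\langle a,b\rangle\bigr|\le\|a\|\,\|b\|.
\]
In particular, $0\le b^\T C^{-1}b\le\|b\|^2$.
\end{lemma}
\begin{proof}
For $z\ne0$ we have $z^\T(\Delta+tS)z>0$. So $\det(\Delta+tS)$ never
vanishes, and it is positive at $t=0$. Now put $z=C^{-1}b$. Then
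$z^\T\Delta z=z^\T b$, and expanding the square gives
$\|2\Delta z-b\|^2=\|b\|^2$. Apply the Cauchy--Schwarz inequality to $a$
and $2\Delta z-b$.
\end{proof}

\section{Alternating orientations}\label{sec:alternating}
We first give a criterion for integer vectors to be distinct in the
sandpile group. We then construct $a_r(D_0)$ vectors that satisfy it.

\subsection{A lower bound from cuts}

\begin{lemma}\label{lem:cosets}
Let $D$ be a digraph and let $Y\subseteq\ZZ^{V_r}$ be nonempty. Suppose
that
\[
 y(U)-y'(U)<d_D^+(U)
\]
for all $y,y'\in Y$ and all nonempty $U\subseteq V_r$. Then
$|Y|\le a_r(D)$.
\end{lemma}
\begin{proof}
Taking $y=y'$ shows that an arc leaves every nonempty subset of $V_r$.
Hence every vertex can reach $r$, and $a_r(D)>0$. It therefore suffices
to show that the members of $Y$ are distinct in the sandpile group.

Suppose that $y,y'\in Y$ satisfy $y-y'=L_D^rx$ for a nonzero integer
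vector $x$. After exchanging $y$ and $y'$ if necessary, $x$ has a
positive entry. Put $x(r)=0$, and let $U\subseteq V_r$ be the set on
which $x$ is largest. Then
\[
 y(U)-y'(U)=\sum_{u\in U}\sum_{u\to v}\bigl(x(u)-x(v)\bigr)\ge d_D^+(U),
\]
since every term is nonnegative and each arc leaving $U$ contributes at
least $1$. This contradicts the hypothesis.
\end{proof}

\subsection{Tours and chips}
Let $D_0$ be an alternating orientation of a connected plane multigraph
with at least two vertices. A \emph{corner} is the sector between two
consecutive arc ends at a vertex. Each corner is bounded by one head and
one tail, so the boundary of each face is a directed closed walk. Call a
face \emph{black} if it lies to the left of the arcs of this walk. The
face to the left of an arc is thus black, and we call it the \emph{black
face of the arc}.

Fix a corner at $r$. The \emph{tour} of an arborescence $A$ of $D_0$ with
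root $r$ starts in this corner and goes once counterclockwise around the
boundary of a thin neighbourhood of $A$. Step by step, it turns
counterclockwise about the current vertex until it \emph{meets} an end of
an arc. If this arc is not in $A$, the tour crosses it and keeps turning.
If it is in $A$, the tour runs alongside it to its other end.

The tour visits every corner and meets every arc once at each end. An arc
of $A$ is first met at its head. The tour then runs along its left side
to the tail, and goes around the whole subtree rooted there before coming
back.

Each black face drops one chip, at the vertex of the first of its corners
visited by the tour. Let $y_A\in\ZZ^{V_r}$ count the chips at the
vertices other than $r$. We use two properties of this construction.

\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=*,itemsep=4pt]
\item\label{T1} \emph{Let $U\subseteq V_r$ be nonempty, and let $g\in A$
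be the arc along which the tour first reaches $U$. Then $g$ has its tail
in $U$ and its head outside $U$. The black face of $g$ is incident with
$U$ but drops its chip outside $U$.}

Indeed, the tour reaches a new vertex only by running from the head of an
arc to its tail, on the left side. It is therefore in the black face of
$g$ at the head of $g$, before it has visited $U$.

\item\label{T2} \emph{If an arc $g\notin A$ is first met at its tail,
then the tour has not visited the black face of $g$ before that moment.}

Indeed, the cycle in $A+g$ is a Jordan curve, which the tour crosses only
when it meets $g$. Turning counterclockwise about the tail, the tour
crosses $g$ from right to left. Until then, the cycle has separated the
tour from the black face of $g$.
\end{enumerate}

\begin{lemma}\label{lem:cut}
For arborescences $A,A'$ of $D_0$ with root $r$ and nonempty
$U\subseteq V_r$,
\[
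 y_A(U)-y_{A'}(U)<d_{D_0}^+(U).
\]
\end{lemma}
\begin{proof}
Let $s$ black faces have all their vertices in $U$, and let $t$ black
faces have vertices both in $U$ and outside $U$. Clearly
$y_{A'}(U)\ge s$, and \ref{T1} gives $y_A(U)<s+t$. Each of the $t$ faces
is bounded by a directed closed walk, so it is the black face of an arc
leaving $U$. Hence $t\le d_{D_0}^+(U)$.
\end{proof}

\begin{lemma}\label{lem:injective}
The map $A\mapsto y_A$ is injective.
\end{lemma}
\begin{proof}
Let $A\ne A'$. Their tours have a \emph{common part}, which lasts until
they first meet an arc $e$ belonging to just one of the two trees, say
$e\in A\setminus A'$. Let $U\subseteq V_r$ consist of the vertices whose
path to $r$ in $A$ uses $e$. The common part does not visit $U$, and the
tour of $A$ continues by visiting all corners at $U$ consecutively.

Let $\mathcal F$ be the set of black faces that are incident with $U$ and
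are not visited in the common part. For $A$, the faces that drop their
chip in $U$ are exactly those of $\mathcal F$. For $A'$, they form a
subset of $\mathcal F$. We show that this subset is proper, so that
$y_{A'}(U)<y_A(U)$.

Let $g\in A'$ be the arc along which the tour of $A'$ first reaches $U$,
and let $f$ be its black face. By \ref{T1}, the arc $g$ leaves $U$, the
face $f$ is incident with $U$, and for $A'$ the chip of $f$ lies outside
$U$. The only arc of $A$ leaving $U$ is $e\notin A'$. Therefore
$g\in A'\setminus A$, and $g$ is not met in the common part. It follows
that the tour of $A$ first meets $g$ at its tail, during the visit to
$U$. By \ref{T2}, the face $f$ is not visited in the common part. Thus
$f\in\mathcal F$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Both counts are $0$ if $G$ is disconnected, and both are $1$ if $G$ has a
single vertex. Otherwise, let $Y$ be the set of all vectors $y_A$. By
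Lemma~\ref{lem:injective}, $|Y|=a_r(D_0)$. As $D$ and $D_0$ are Eulerian
orientations of the same graph, $d_D^+(U)=d_{D_0}^+(U)$ for every $U$.
Lemmas~\ref{lem:cut} and~\ref{lem:cosets} now give $|Y|\le a_r(D)$.
\end{proof}

\section{Tournament maximizers}\label{sec:tournaments}
Let $T$ be a tournament of order $n\ge3$ with outdegrees $d_i$, and put
$x_i=2d_i+1$. The matrix $B(T)=2L_T+J$ has diagonal entries $x_i$. Its
$(i,j)$ entry is $-1$ if $i\to j$ and $1$ if $j\to i$, so
Lemma~\ref{lem:inverse} applies to all its principal submatrices.
By~\eqref{eq:shift}, we may work with $\Psi(T)=\det B(T)$ in place of
$\tau(T)$.

\subsection{Arc reversals}

\begin{lemma}[{Cf.\ \cite[Lemma~4.3]{liuxu}}]\label{lem:arc}
Let $T'$ arise from $T$ by reversing $u\to v$, and let $C$ be $B(T)$
without rows and columns $u,v$. Then
\[
 \Psi(T')-\Psi(T)\ge
 2\det C\,\Bigl(x_u-x_v-2-\sum_{i\ne u,v}\frac1{x_i}\Bigr).
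\]
\end{lemma}
\begin{proof}
Let $p^\T$ and $q^\T$ be rows $u$ and $v$ of $B(T)$ without columns
$u,v$. Taking a Schur complement gives $\Psi(T)=\det C\det H$, where
\[
 H=\begin{pmatrix}
 x_u+p^\T C^{-1}p&-1+p^\T C^{-1}q\\
 1+q^\T C^{-1}p&x_v+q^\T C^{-1}q
 \end{pmatrix}.
\]
The reversal leaves $C$ unchanged and adds
$\left(\begin{smallmatrix}-2&2\\-2&2\end{smallmatrix}\right)$ to $H$. So
$\det H$ increases by
\[
 2(H_{11}-H_{22}+H_{12}-H_{21})=2\bigl(x_u-x_v-2+a^\T C^{-1}b\bigr),
\]
where $a=p-q$ and $b=p+q$. In each coordinate, one of $a,b$ is $0$ and
the other is $\pm2$. Thus $\langle a,b\rangle=0$, and
Lemma~\ref{lem:inverse} gives
\[
 |a^\T C^{-1}b|\le\frac{\|a\|\,\|b\|}2
 \le\frac{\|a\|^2+\|b\|^2}4=\sum_{i\ne u,v}\frac1{x_i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
If no reversal of a single arc increases $\tau(T)$, then $d_u\le d_v+1$
for every arc $u\to v$.
\end{lemma}
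\begin{proof}
By Lemma~\ref{lem:arc}, every arc $u\to v$ satisfies
\begin{equation}\label{eq:local}
 x_u-x_v-2\le\sum_{i\ne u,v}\frac1{x_i}.
\end{equation}
First take a vertex $v$ of minimum outdegree $m$. Among its $n-1-m\ge1$
inneighbours, choose $u$ with arcs to at least half of the others. Then
$d_u\ge1+(n-2-m)/2$, so the left side of~\eqref{eq:local} is at least
$n-2-3m$.

If $m=0$, then $x_i\ge3$ for all $i\ne v$, and~\eqref{eq:local} gives
$n-2\le(n-2)/3$, which is false. So $m\ge1$, and
\[
 n-2-3m\le\frac{n-2}{2m+1},
 \qquad\text{or equivalently}\qquad
 \frac{n-2}{2m+1}\le\frac32.
\]
The right side of~\eqref{eq:local} is therefore at most $3/2$ for every
arc $u\to v$. This gives $2(d_u-d_v)\le7/2$, and hence $d_u-d_v\le1$.
\end{proof}

\subsection{Proof of regularity}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $T$ be nonregular of order $n=2d+1$, so that $n\ge3$, and suppose
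that no single reversal increases $\tau$. Choose $u$ of maximum and $v$
of minimum outdegree. Then $d_u\ge d+1$ and $d_v\le d-1$, so $v\to u$ by
Lemma~\ref{lem:local}. Since $d_u>d_v$, some outneighbour $w$ of $u$ is
not an outneighbour of $v$, and then $u\to w\to v$. Applied to these two
arcs, Lemma~\ref{lem:local} forces
\[
 (x_u,x_w,x_v)=(n+2,\,n,\,n-2).
\]
In particular, $x_i\ge n-2$ for all $i$.

Reverse $u\to w$, which changes this triple to $(n,n+2,n-2)$. Then
reverse $w\to v$, and call the result $T'$. At both steps the sum in
Lemma~\ref{lem:arc} is at most $1$, so
\[
 \Psi(T')-\Psi(T)\ge-2\det C_1+2\det C_2,\qquad
 C_1=\begin{pmatrix}n-2&q^\T\\-q&C_0\end{pmatrix},\quad
 C_2=\begin{pmatrix}n&p^\T\\-p&C_0\end{pmatrix}.
\]
Here $C_0$ is $B(T)$ without rows and columns $u,w,v$, and
$p,q\in\{1,-1\}^{n-3}$ come from rows $u,v$. Lemma~\ref{lem:inverse}
gives $\det C_0>0$, $p^\T C_0^{-1}p\ge0$ and
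$q^\T C_0^{-1}q\le(n-3)/(n-2)<1$. Consequently,
\[
 \det C_1=(n-2+q^\T C_0^{-1}q)\det C_0
 <(n+p^\T C_0^{-1}p)\det C_0=\det C_2,
\]
and $\tau(T')>\tau(T)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The digraph $D$ enters the proof of Theorem~\ref{thm:planar} only through
Lemma~\ref{lem:cosets}. The same proof therefore gives
$a_r(D)\ge a_r(D_0)$ for every digraph $D$ on the vertex set of $D_0$
such that
\[
 d_D^+(U)\ge d_{D_0}^+(U)\qquad\text{for all }U\subseteq V_r.
\]
Such a digraph need not be planar or Eulerian, and it need not be an
orientation of $G$.

\section{AI Declaration}
This paper was written by an AI system. Its proofs have not been refereed
or verified by a proof assistant.

\end{document}
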